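\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title{On Iwasawa $\mu$-invariants of fields\\ of degree prime to $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
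For every prime $p$ we construct $\ZZ_p$-extensions with arbitrarily large
$\mu$-invariant over number fields of a fixed degree prime to $p$.
We give explicit examples with $\mu>0$ in degree $20$ for $p=3$ and in degree $45$ for $p=2$.
\end{abstract}

\section{Introduction}

This note answers the following question: can a $\ZZ_p$-extension of a number field $K$
have positive $\mu$-invariant when $p$ does not divide $[K:\QQ]$?

A {\em $\ZZ_p$-extension} is a Galois extension $K_\infty/K$ with group $\ZZ_p$.
Let $K_n$ be its layer of degree $p^n$. By Iwasawa's theorem \cite[Thm~13.13]{wa}
there are integers $\mu,\lambda\geq0$ and $\nu$ such that
\begin{equation}\label{growth}
v_p\bigl(|\Cl(K_n)|\bigr)=\mu\,p^n+\lambda\,n+\nu\qquad\text{for all large }n .
\end{equation}

For the cyclotomic $\ZZ_p$-extension one expects $\mu=0$, and Ferrero and Washington \cite{fw}
proved this for abelian $K$. In \cite{iw} Iwasawa found other $\ZZ_p$-extensions with
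arbitrarily large $\mu$. He starts from a $\ZZ_p$-extension $F_\infty/F$ in which many primes
split completely. He then passes to a cyclic extension $K/F$ of degree $p$ ramified at these primes,
and applies genus theory in each layer.
Further examples are due to Ozaki \cite{oz}, Hubbard and Washington \cite{hw}, and,
for $p$-adic Lie extensions, Hajir and Maire \cite{hm}.
In all examples that we know of, $p$ divides the degree of the ground field.
Genus theory, even in the non-Galois form of Roquette and Zassenhaus \cite{rz},
needs primes of $F$ all of whose ramification indices in $K$ are divisible by $p$.
A single such prime forces $p\mid[K:F]$.

Here we show that the restriction on the degree is unnecessary:

\medskip\noindent
{\em For every prime $p$ the $\mu$-invariant is unbounded on $\ZZ_p$-extensions of number fields of degree}
$$
(p+1)(p+2)\quad\text{\em if $p$ is odd},\qquad\qquad 45\quad\text{\em if }p=2 .
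$$

\noindent
The same holds for all multiples of these degrees, and for infinitely many other degrees prime to $p$
(Thm~\ref{main}, Cor.~\ref{degrees}).
In particular, the vanishing of $\mu$ is not preserved by extensions of degree prime to $p$,
even if all layers of the original tower have class number prime to $p$ (Cor.~\ref{ascent}).

Our fields are attached to unordered pairs of roots of a polynomial of degree $m+2$.
Each suitable prime modulo which $m$ of the roots collide gives an ideal of such a field,
and the relations between the classes of these ideals form a code.
We bound the size of the code by means of cross-ratios of the conjugates of a generator.
The plan of comparing ramified primes with units is that of Brumer \cite{br} and of \cite{rz},
and the use of completely split primes is Iwasawa's.
The word ``code'' is borrowed from the theory of singular surfaces \cite{be}.

The method has two limits. It says nothing about cyclotomic extensions,
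in which no finite prime splits completely.
Moreover, the Galois closures of our fields have degree divisible by $p$,
and we do not know whether this can be avoided.

Throughout, $\rho(F)$ is the number of infinite places of a number field $F$.
For an integer $m\geq3$ we put
$$
m':=\frac{m}{\gcd(m,2)},\qquad
\delta_m:=\binom{m+2}{2}-(m+2)=\frac{(m+2)(m-1)}{2}.
$$

\section{Ramified primes and their code}\label{codes}

Let $F$ be a number field and let $f\in\OO_F[X]$ be monic and separable of degree $m+2$.
Let $\Omega$ be its set of roots, $N$ its splitting field, and $G:=\Gal(N/F)$.
In this section we assume that
\begin{itemize}
\item $G$ acts transitively on the set $\Pi$ of two-element subsets of $\Omega$.
\end{itemize}
Fix $\pi_0=\{\alpha,\beta\}\in\Pi$. The fixed field of its stabilizer is
$$
K:=F(\alpha+\beta,\ \alpha\beta),\qquad [K:F]=\binom{m+2}{2}.
$$
We call $K$ the {\em pair field} of $f$ over $F$.
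For $\pi=\sigma\pi_0$ with $\sigma\in G$, an element $\gamma\in K^*$ and a fractional ideal $\fc$ of $K$,
we put $\gamma_\pi:=\sigma(\gamma)$ and $\fc_\pi:=\sigma(\fc\OO_N)$.
These depend only on $\pi$, and $\sigma(\gamma_\pi)=\gamma_{\sigma\pi}$ for all $\sigma\in G$.
We abbreviate $\gamma_{\{i,j\}}$ to $\gamma_{ij}$, and similarly for ideals.

\begin{definition}
A prime $\fl$ of $F$ is {\em of type $(m,1,1)$} if $\fl\nmid m$ and, over the completion $F_\fl$,
the polynomial $f$ is the product of an Eisenstein polynomial of degree $m$ and two linear factors.
\end{definition}

Let $\fl$ be such a prime. Choose a prime $\fQ$ of $N$ above it,
with decomposition group $D$ and inertia group $I$.
The group $D$ fixes the roots $a,b$ of the two linear factors.
A root of the Eisenstein factor generates a totally and tamely ramified extension of $F_\fl$,
which has the form $F_\fl(\varpi^{1/m})$ for a uniformizer $\varpi$.
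Its Galois closure is obtained by adjoining the $m$-th roots of unity, so $|I|=m$.
The factor remains Eisenstein over unramified extensions.
Hence $I$ acts simply transitively on $\Omega\setminus\{a,b\}$.

Define $h:\Omega\to\ZZ$ by $h(a)=1$, $h(b)=-1$ and $h=0$ elsewhere.

\begin{lemma}\label{ideal}
There is a non-trivial fractional ideal $\fc$ of $K$, composed of primes above $\fl$, such that
$$
v_\fQ(\fc_{ij})=h(i)+h(j)\qquad\text{for all }\{i,j\}\in\Pi .
$$
\end{lemma}

\begin{proof}
For $\pi=\sigma\pi_0$ put $\fp(\pi):=\sigma^{-1}(\fQ)\cap K$.
This gives the usual bijection between the $D$-orbits in $\Pi$ and the primes of $K$ above $\fl$.
The ramification index of $\sigma^{-1}(\fQ)$ over $\fp(\pi)$ is the order of the stabilizer $I_\pi$, so
$$
v_\fQ(\fc_\pi)=|I_\pi|\cdot v_{\fp(\pi)}(\fc)
$$
for every fractional ideal $\fc$.
The pairs $\{a,k\}$ with $k\notin\{a,b\}$ form one $D$-orbit, on which $I$ acts freely.
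The pairs $\{b,k\}$ with $k\notin\{a,b\}$ form a second such orbit.
Let $\fp'$, $\fp''$ be the corresponding primes, and put $\fc:=\fp'(\fp'')^{-1}$.
Then $v_\fQ(\fc_\pi)$ is $1$ on the first orbit, $-1$ on the second, and $0$ on all other pairs.
These are the values of $h(i)+h(j)$.
\end{proof}

Now let $\fl_1,\ldots,\fl_t$ be distinct primes of type $(m,1,1)$,
and let $\fc_1,\ldots,\fc_t$ be the ideals given by Lemma~\ref{ideal}.
They are multiplicatively independent. For $x\in\ZZ^t$ we write
$\fc^x:=\fc_1^{x_1}\cdots\fc_t^{x_t}$.

\begin{definition}
Let $R\subset\ZZ^t$ be the group of all $x$ for which $\fc^x$ is principal.
The {\em code} $\mathcal C$ of $\fl_1,\ldots,\fl_t$ is the image of $R$ in $(\ZZ/m')^t$.
\end{definition}

Let $T$ be the set of ordered quadruples of distinct roots. Consider the homomorphism
$$
\theta:K^*\to(N^*)^T,\qquad
\theta_{(i,j,k,l)}(\gamma):=\frac{\gamma_{ik}\,\gamma_{jl}}{\gamma_{il}\,\gamma_{jk}} .
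$$
It satisfies
\begin{equation}\label{equivariance}
\sigma(\theta_\tau(\gamma))=\theta_{\sigma\tau}(\gamma)\qquad(\sigma\in G,\ \tau\in T).
\end{equation}
Its kernel is given by the equations
\begin{equation}\label{minors}
\det\begin{bmatrix}\gamma_{ik}&\gamma_{il}\\ \gamma_{jk}&\gamma_{jl}\end{bmatrix}=0,
\qquad (i,j,k,l)\in T .
\end{equation}
Let $U$ be the group of those elements of $\theta(K^*)$ whose coordinates are all units of $\OO_N$.

\begin{lemma}\label{divisible}
Suppose that $\gamma\OO_K=\fc^x$. Then $\theta(\gamma)\in U$.
If $\theta(\gamma)=1$, then $x$ is divisible by $m'$.
\end{lemma}

\begin{proof}
The elements $\gamma_\pi$ are units at all primes not dividing $\fl_1\cdots\fl_t$.
Fix an index $r$, and let $\fQ,I,a,b,h$ be the data attached to $\fl_r$.
By Lemma~\ref{ideal},
\begin{equation}\label{valuation}
v_\fQ(\gamma_{ij})=x_r\,\bigl(h(i)+h(j)\bigr).
\end{equation}
Each of $i,j,k,l$ occurs once in the numerator and once in the denominator of
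$\theta_{(i,j,k,l)}(\gamma)$. Therefore $v_\fQ(\theta_\tau(\gamma))=0$ for all $\tau$.
By (\ref{equivariance}) the same holds at every conjugate of $\fQ$. This proves the first claim.

If $\theta(\gamma)=1$, then (\ref{minors}) shows that
$$
\eta:=\gamma_{ak}/\gamma_{bk}
$$
does not depend on $k\in\Omega\setminus\{a,b\}$.
Since $I$ fixes $a$ and $b$, it fixes $\eta$.
The prime $\fQ$ has ramification index $m$ over the fixed field of $I$, so $m$ divides $v_\fQ(\eta)$.
By (\ref{valuation}) we have $v_\fQ(\eta)=2x_r$. Hence $m'\mid x_r$.
\end{proof}

\begin{lemma}\label{units}
The group $U$ is generated by at most $\delta_m(\rho(F)+1)$ elements.
\end{lemma}

\begin{proof}
Consider the linear map
$$
L:\RR^\Pi\to\RR^T,\qquad L(y)_{(i,j,k,l)}:=y_{ik}+y_{jl}-y_{il}-y_{jk}.
$$
It vanishes on the vectors $y_{ij}=z_i+z_j$ with $z\in\RR^\Omega$,
and these form a space of dimension $m+2$. So $L$ has rank at most $\delta_m$.

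Choose one place $w$ of $N$ above each infinite place of $F$. We obtain a homomorphism
$$
\operatorname{Log}:U\to(\operatorname{im}L)^{\rho(F)},\qquad
\varepsilon\mapsto(\log|\varepsilon_\tau|_w)_{\tau,w}.
$$
By (\ref{equivariance}), a bound on $\operatorname{Log}(\varepsilon)$ bounds all archimedean
absolute values of the algebraic integers $\varepsilon_\tau\in N$.
Thus bounded sets have finite preimages.
It follows that the kernel of $\operatorname{Log}$ is finite, and that its image is discrete,
hence free of rank at most $\delta_m\,\rho(F)$.

Embed $N$ in $\CC$. Then $U$ lies in the image of the monomial map
$(\CC^*)^\Pi\to(\CC^*)^T$ with exponent matrix $L$.
That image is a torus of dimension at most $\delta_m$,
so each of its finite subgroups is generated by at most $\delta_m$ elements.
This applies to the kernel of $\operatorname{Log}$.
\end{proof}

\begin{proposition}\label{rank}
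Put $u:=\delta_m(\rho(F)+1)$. The code $\mathcal C$ is generated by at most $u$ words.
If $t\geq u$, then $\Cl(K)$ has a subgroup isomorphic to $(\ZZ/m')^{t-u}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group of all $\gamma\in K^*$ that generate an ideal of the form $\fc^x$.
Sending $\gamma$ to $x\bmod m'$ defines a surjection $\Gamma\to\mathcal C$.
By Lemma~\ref{divisible} it factors through the subgroup $\theta(\Gamma)$ of $U$.
The first claim now follows from Lemma~\ref{units}.

Lift $u$ generators of $\mathcal C$ to $\ZZ^t$. They lie in a direct summand of rank $u$.
So there are surjections
$$
\ZZ^t/R\ \longrightarrow\ (\ZZ/m')^t/\mathcal C\ \longrightarrow\ (\ZZ/m')^{t-u}.
$$
The group $\ZZ^t/R$ embeds in $\Cl(K)$,
and a finite abelian group contains a copy of each of its quotients.
\end{proof}

\section{The equation of $K$}\label{equation}

Here we choose one polynomial $f$ to which Prop.~\ref{rank} applies over many extensions of $F$ at once.

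\begin{proposition}\label{construction}
Let $S$ be an infinite set of primes of a number field $F$, and let $m\geq3$, $s\geq1$.
There is an extension $K/F$ of degree $\binom{m+2}{2}$ with the following property.
If $F'/F$ is a finite extension in which all primes of $S$ split completely, then
$[KF':F']=[K:F]$, and $\Cl(KF')$ has a subgroup isomorphic to
$$
(\ZZ/m')^{\,s\,[F':F]} .
$$
\end{proposition}

\begin{proof}
Put $t:=s+\delta_m(\rho(F)+1)$.
Choose distinct primes $\fl_1,\ldots,\fl_t,\fq_1,\fq_2,\fq_3$ in $S$
that do not divide $2m$ and have norm greater than $m+2$.
Choose $\varpi_r\in\fl_r\setminus\fl_r^2$.
By the Chinese remainder theorem there is a monic $f\in\OO_F[X]$ of degree $m+2$ such that
\begin{itemize}
\item $f\equiv(X^m-\varpi_r)(X^2-1)\pmod{\fl_r^2}$ for $r=1,\ldots,t$,
\item modulo $\fq_1,\fq_2,\fq_3$ the polynomial $f$ is separable, and its irreducible factors have degrees
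$(m+2)$, $(m+1,1)$, $(2,1,\ldots,1)$ respectively.
\end{itemize}
By Hensel's lemma, $f=g\cdot(X-a)(X-b)$ over $F_{\fl_r}$, where $g\equiv X^m$ modulo $\fl_r$ and $a,b$ are units.
Since $f(0)$ has valuation one, $g$ is Eisenstein. So each $\fl_r$ is of type $(m,1,1)$.

Let $F'$ be as in the statement (the case $F'=F$ is included), and put $q:=[F':F]$.
Above each chosen prime there are $q$ primes of $F'$, all with the same completion as that prime.
Thus $F'$ has at least $tq$ primes of type $(m,1,1)$.
The Frobenius elements above $\fq_1,\fq_2,\fq_3$ show that the Galois group of $f$ over $F'$ contains
an $(m+2)$-cycle, an $(m+1)$-cycle and a transposition.
The two cycles make it doubly transitive. So it contains all transpositions and equals $S_{m+2}$.

Let $K$ be the pair field of $f$ over $F$.
Then $KF'$ is the pair field over $F'$, and both have relative degree $\binom{m+2}{2}$.
Since $\rho(F')\leq q\,\rho(F)$, we have
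$$
tq-\delta_m(\rho(F')+1)\ \geq\ q\,\bigl(t-\delta_m(\rho(F)+1)\bigr)=sq .
$$
Prop.~\ref{rank}, applied over $F'$, completes the proof.
\end{proof}

\section{Completely split primes}\label{split}

We need $\ZZ_p$-extensions in which infinitely many primes split completely.
For an imaginary quadratic field the anticyclotomic extension has this property.
For $p=2$ we need a ground field of odd degree, so we use the following variant of the argument in \cite{iw}.
A rational prime $\ell$ is called inert in $F$ if $\ell\OO_F$ is a prime ideal.

\begin{lemma}\label{tower}
Let $F$ be a number field that is not totally real, and let $p$ be a prime.
Then $F$ has a $\ZZ_p$-extension in which $\ell\OO_F$ splits completely for every inert prime $\ell\neq p$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Galois group of the maximal abelian extension of $F$
that is unramified at all finite primes not above $p$.
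By class field theory, the reciprocity map induces a continuous homomorphism
$$
\psi:(\OO_F\otimes\ZZ_p)^*\to\mathcal G
$$
with finite cokernel. Its kernel is the closure of the group of totally positive units of $F$.
Let $(r_1,r_2)$ be the signature of $F$, so that $r_2\geq1$.
The pro-$p$ part of the source has $\ZZ_p$-rank $r_1+2r_2$,
and that of the kernel has rank at most $r_1+r_2-1$.
Therefore the pro-$p$ part of $\mathcal G/\psi(\ZZ_p^*)$ is a finitely generated $\ZZ_p$-module of rank at least
$$
(r_1+2r_2)-(r_1+r_2-1)-1=r_2 .
$$
So $\mathcal G/\psi(\ZZ_p^*)$ has a quotient isomorphic to $\ZZ_p$.
Let $F_\infty$ be the corresponding field.

Let $\ell\neq p$ be inert. The principal id\`ele $\ell$ is positive at the real places,
a uniformizer at $\ell\OO_F$, and a unit at all other finite primes.
By the reciprocity law, the Frobenius element of $\ell\OO_F$ in $\mathcal G$ is $\psi(\ell)^{-1}$.
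It lies in $\psi(\ZZ_p^*)$, so it acts trivially on $F_\infty$.
\end{proof}

\begin{lemma}\label{base}
For every $d\geq2$ there is a number field of degree $d$ that is not totally real
and has infinitely many inert primes.
\end{lemma}

\begin{proof}
Take a monic polynomial of degree $d$ in $\ZZ[X]$ that is irreducible modulo $2$.
After adding a large even constant, it has at most one real root.
Its Galois group contains a $d$-cycle, namely a Frobenius element at $2$.
By Chebotarev's theorem, infinitely many primes are inert in the field generated by a root.
\end{proof}

\section{Extensions with large $\mu$-invariant}\label{large}

\begin{thm}\label{main}
Let $F$ be a number field that is not totally real and has infinitely many inert primes.
Let $m\geq3$ and $s\geq1$. There is an extension $K/F$ of degree $\binom{m+2}{2}$ with the following property.
For every prime $p\mid m'$ there is a $\ZZ_p$-extension $F_\infty/F$ such that

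\smallskip\noindent
{\rm (i)} $KF_\infty/K$ is a $\ZZ_p$-extension with layers $K_n=KF_n$,

\noindent
{\rm (ii)} $\Cl(K_n)$ has a subgroup isomorphic to $(\ZZ/m')^{sp^n}$ for every $n\geq0$,

\noindent
{\rm (iii)} $\mu(KF_\infty/K)\geq s\cdot v_p(m')$.
\end{thm}

\begin{proof}
Let $S$ consist of the ideals $\ell\OO_F$ with $\ell$ inert and $\ell\nmid m$.
Let $K$ be given by Prop.~\ref{construction}.
For $p\mid m'$ let $F_\infty$ be given by Lemma~\ref{tower}.
All primes of $S$ split completely in each $F_n$, so Prop.~\ref{construction} applies with $F'=F_n$.

The equality $[KF_n:F_n]=[K:F]$ gives $[KF_n:K]=p^n$, which proves (i).
Statement (ii) is the second assertion of Prop.~\ref{construction}. It yields
$$
v_p\bigl(|\Cl(K_n)|\bigr)\geq s\,v_p(m')\,p^n .
$$
Divide by $p^n$, let $n$ tend to infinity, and use (\ref{growth}) to get (iii).
\end{proof}

\begin{cor}\label{degrees}
Let $p$ be a prime and $d\geq2$. Let $m$ be a positive multiple of $p$, and of $4$ if $p=2$.
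Then $\mu$ is unbounded on $\ZZ_p$-extensions of number fields of degree
$$
d\cdot\binom{m+2}{2}.
$$
This degree is prime to $p$ whenever $d$ is.
\end{cor}

\begin{proof}
We have $m\geq3$ and $p\mid m'$, so the first claim follows from Lemma~\ref{base} and Thm~\ref{main}.
For odd $p$ we have $\binom{m+2}{2}\equiv1\pmod p$.
If $4\mid m$, then $\binom{m+2}{2}=(m+1)(\frac m2+1)$ is odd.
\end{proof}

The choices $(m,d)=(p,2)$ for odd $p$ and $(m,d)=(4,3)$ for $p=2$
give the degrees $(p+1)(p+2)$ and $45$ of the Introduction.

\begin{cor}\label{ascent}
For every prime $p$ there is a $\ZZ_p$-extension $F_\infty/F$, with $p\nmid[F:\QQ]$,
such that all its layers have class number prime to $p$,
while $\mu(KF_\infty/K)$ is unbounded as $K$ runs over the extensions of $F$ of one fixed degree prime to $p$.
\end{cor}

\begin{proof}
Take $F=\QQ(\sqrt{-p})$ for odd $p$, and $F=\QQ(\sqrt[3]{2})$ for $p=2$.
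These fields satisfy the assumptions of Thm~\ref{main},
and the extension $F_\infty$ in its proof does not depend on $s$.
Apply the theorem with $m=p$, respectively $m=4$.

The field $F$ has only one prime above $p$.
Its class number is less than $p$ in the first case, by Dirichlet's class number formula,
and it equals one in the second.
A $\ZZ_p$-extension is unramified at all places not above $p$ \cite[Prop.~13.2]{wa}.
Finally, if a Galois $p$-extension is ramified in at most one place and its ground field has class number prime to $p$,
then so does the top field \cite[Thm~10.4]{wa}.
\end{proof}

\begin{remark}
The group $S_{m+2}$ acts primitively on $\Pi$ for $m\geq3$.
So none of the extensions $K_n/F_n$ constructed above has a proper intermediate field.
\end{remark}

\section{Examples}\label{examples}

In both examples $F_\infty$ is given by Lemma~\ref{tower}.
Its layers lie in solvable extensions of $\QQ$.
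Hence every perfect subgroup of the Galois group of $f\in\ZZ[X]$ over $\QQ$
is contained in the Galois group of $f$ over $F_n$.
If such a subgroup is doubly transitive, then Prop.~\ref{rank} applies over each $F_n$.
In that case the pair fields $K_n=KF_n$ form a $\ZZ_p$-extension of $K$, as in Thm~\ref{main}.

\begin{example}[$p=3$, degree $20$]
We put $F:=\QQ(\sqrt{-3})$ and
$$
f:=X^3(X^2+X+1)+P,\qquad P:=2\cdot5\cdot11\cdot17\cdot23\cdot29 .
$$
Over $\QQ_2$ the irreducible factors of $f$ have degrees $3$ and $2$. Modulo $3$ we have
$$
f\equiv(X+1)(X^4+X^2-X+1),
$$
and the quartic is irreducible.
No factorization over $\QQ$ is compatible with both, so $f$ is irreducible.
Its Galois group has order divisible by $5$ and by $3$, and contains a $4$-cycle.
So it is $S_5$, which contains the perfect doubly transitive group $A_5$.

The six prime factors of $P$ are inert in $F$.
Modulo each of them $X^2+X+1$ has two distinct non-zero roots in the residue field of $F$,
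so they are of type $(3,1,1)$.
They give $6\cdot3^n$ primes of that type in $F_n$.
We have $\delta_3=5$ and $\rho(F_n)=3^n$, so Prop.~\ref{rank} yields
$$
\operatorname{rank}_3\Cl(K_n)\ \geq\ 6\cdot3^n-5(3^n+1)=3^n-5 .
$$
Thus the pair field $K$, which has degree $20$ over $\QQ$, has a $\ZZ_3$-extension with $\mu\geq1$.
\end{example}

\begin{example}[$p=2$, degree $45$]
We put $F:=\QQ(\sqrt[3]{2})$. By a theorem of Gauss, $2$ is a cube modulo a prime $\ell\equiv1\pmod3$
exactly when $\ell=x^2+27y^2$. Hence the following nineteen primes are inert in $F$:
\begin{gather*}
7,\ 13,\ 19,\ 37,\ 61,\ 67,\ 73,\ 79,\ 97,\ 103,\\
139,\ 151,\ 163,\ 181,\ 193,\ 199,\ 211,\ 241,\ 271 .
\end{gather*}
Let $P$ be their product, and put
$$
f:=X^4(X-1)(X-2)+P .
$$
The nineteen primes are of type $(4,1,1)$, both over $\QQ$ and over $F$.

Let $G$ be the Galois group of $f$ over $\QQ$.
It is transitive, because $f\equiv X^6+X^5+1$ is irreducible modulo $2$.
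Inertia at $7$ gives a $4$-cycle, so $G$ has no blocks of size three.
We have $P\equiv3\pmod5$, so $f$ has exactly one root modulo $5$, namely $3$, and this root is simple.
Therefore $G$ contains a $5$-cycle or a $3$-cycle, and it has no blocks of size two.
Thus $G$ is primitive.
Every primitive group of degree six contains the perfect doubly transitive group $\mathrm{PSL}_2(\mathbb F_5)$.

We have $\delta_4=9$ and $\rho(F_n)\leq2\cdot2^n$, so Prop.~\ref{rank} yields
$$
\operatorname{rank}_2\Cl(K_n)\ \geq\ 19\cdot2^n-9(2\cdot2^n+1)=2^n-9 .
$$
Thus the pair field $K$, which has degree $45$ over $\QQ$, has a $\ZZ_2$-extension with $\mu\geq1$.
\end{example}

\end{document}
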